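\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exa}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}

\title{Lipschitz stability for two coefficients of an acoustic equation:
a proof by a single multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Lipschitz stability theorems of
Beilina, Cristofol, Li and Yamamoto for the two coefficients of
$\rho\,\pd_t^2u-\dv(p\nabla u)=0$. One multiplier identity, with one large
parameter, bounds the weighted initial energy by the interior observation.
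No Carleman estimate is quoted, and the solution is neither reflected in time
nor cut off. Two hypotheses of the original statement have to be made precise,
and we show by examples that this cannot be avoided.
\end{abstract}

\section{Statement of the problem}\label{S1}

\subsection{Introduction}

This paper concerns the recovery of both coefficients $\rho(x)$ and $p(x)$ of
the operator
\[
Lu=\rho\,\pd_t^2u-\dv(p\nabla u)
\]
from finitely many solutions of $Lu=0$, observed near a part of the boundary.
Beilina, Cristofol, Li and Yamamoto \cite{BCLY} proved that this problem is
Lipschitz stable. They use the method of Bukhgeim and Klibanov \cite{BK}, as
developed in \cite{IY,KY}. Their starting point is a Carleman estimate with
interior observation and a doubly exponential weight, quoted from Imanuvilov
\cite{Im}. They then reflect the solutions in time, cut them off near
$t=\pm T$, and return to $t=0$ by separate weighted energy estimates.

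Several simplifications of this scheme are known. The closest is that of Huang,
Imanuvilov and Yamamoto \cite{HIY}, who remove the cut-off in a source problem
with boundary observation. They retain the quoted Carleman estimate, the
reflection and the weighted energy estimate. Our treatment of $t=T$ is theirs.
Pointwise Carleman estimates with a simply exponential weight go back to
\cite{LRS}; for variable speed see \cite{KT}. Klibanov \cite[Lemma 6.1]{Kl}
notes that their boundary term at $t=0$ vanishes if one of the two initial data
does. This is used in \cite{KLZ} to recover one coefficient from full lateral
Cauchy data without reflection. Baudouin, de Buhan and Ervedoza
\cite{BBE1,BBE2} add the initial velocity to the left-hand side of a Carleman
estimate by a second multiplier computation. The recent paper \cite{MZ} also
has separate Carleman and weighted energy estimates.

Our contribution is a multiplier, \eqref{mult} below, for which one computation
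does all of this work. Its principal part yields a positive quadratic form
under the explicit conditions of \cite{BCLY}, so the second exponential is not
needed. It has three correction terms.
\begin{itemize}
\item The first turns the boundary term at $t=0$ into the initial energy. It
merges the second multiplier of \cite{IY,BBE1} into the Carleman multiplier.
\item The second gives the lateral boundary term a good sign on all of
$\pd\Om$.
\item The third absorbs all errors involving the gradient in the observation
region.
\end{itemize}
The last two adapt devices of the unweighted multiplier method
\cite[Chapter VII]{Li}. The proof of the theorems uses only the divergence
theorem and the inequalities of Cauchy--Schwarz, Gronwall and Poincar\'e.

Section \ref{S2} contains the weighted estimates and Section \ref{S3} the
proofs of the theorems. Section \ref{S4}, which is not used in the proofs,
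gives two examples on the hypotheses. Section \ref{S5} is a summary.

\subsection{Settings and main results}

Let $\Om\subset\R^n$, $n\ge1$, be a smooth bounded domain with outer unit
normal $\nu$, and let $Q=\Om\times(0,T)$. By $u(p,\rho,a,h)$ we mean the
solution of
\begin{equation}\label{eq}
Lu=0\ \text{ in }Q,\qquad u(\cdot,0)=a,\quad \pd_tu(\cdot,0)=0,\qquad
u=h\ \text{ on }\pd\Om\times(0,T).
\end{equation}
Fix $x_0\notin\cOm$ and put
\[
\Gamma=\{x\in\pd\Om;\ (x-x_0)\cdot\nu(x)>0\},\qquad
\Lambda=\Bigl(\sup_\Om|x-x_0|^2-\inf_\Om|x-x_0|^2\Bigr)^{1/2}.
\]
The observation region is an open set $\omega\subset\Om$ which is a
neighborhood of $\Gamma$ in $\Om$, that is,
\begin{equation}\label{omega}
K\cap\Gamma=\emptyset,\qquad\text{where }K=\overline{\Om\setminus\omega}.
\end{equation}
Given $\eta_0\in C^2(\cOm)$, $\eta_1\in C^2(\cOm)^n$, $0<\theta_0\le1$ and
$M_1,\theta_1,\theta_2>0$, the admissible sets are
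\begin{align*}
\mathcal U^2&=\{\rho\in C^2(\cOm);\ \|\rho\|_{C^2(\cOm)}\le M_1,\
\rho\ge\theta_1\},\\
\mathcal U^1&=\{p\in\mathcal U^2;\ p=\eta_0,\ \nabla p=\eta_1
\text{ on }\pd\Om\},\\
\mathcal U&=\Bigl\{(p,\rho)\in\mathcal U^1\times\mathcal U^2;\
\frac p\rho\ge\theta_2\text{ on }\cOm,\quad
\frac{\nabla(p/\rho)\cdot(x-x_0)}{2p/\rho}<1-\theta_0\text{ on }K\Bigr\}.
\end{align*}
Let $M_0$ be an upper bound for $|\nabla(p/\rho)|$ on $\cOm$, valid for all
$(p,\rho)\in\mathcal U$. We assume throughout that, for some $\beta>0$,
\begin{equation}\label{beta}
\beta+\frac{M_0\Lambda}{\sqrt{\theta_2}}\sqrt\beta<\theta_0\theta_2,\qquad
\beta\Lambda^2<\theta_2\inf_\Om|x-x_0|^2,\qquad T>\frac{\Lambda}{\sqrt\beta}.
\end{equation}
For two pairs $(p,\rho)$, $(q,\sigma)$ and data $(a_\ell,h_\ell)$ we write
\[
u_\ell=u(p,\rho,a_\ell,h_\ell),\qquad R_\ell=u(q,\sigma,a_\ell,h_\ell).
\]
The following are Theorems 1.1 and 1.2 of \cite{BCLY}; see Remark \ref{R1}.

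\begin{theorem}\label{T1}
Fix $q\in\mathcal U^1$ and a positive $\sigma\in C(\cOm)$. Suppose that
$a_1,a_2\in C^3(\cOm)$, that
\begin{equation}\label{a12}
\bigl(\dv(q\nabla a_2)\nabla a_1-\dv(q\nabla a_1)\nabla a_2\bigr)\cdot(x-x_0)>0
\quad\text{on }\cOm,
\end{equation}
and that $R_1,R_2\in W^{4,\infty}(Q)$. Then there is $C>0$ such that
\begin{equation}\label{stab}
\|p-q\|_{H^1(\Om)}+\|\rho-\sigma\|_{L^2(\Om)}
\le C\sum_{\ell=1}^2\|u_\ell-R_\ell\|_{H^3(0,T;L^2(\omega))}
\end{equation}
for all $(p,\rho)\in\mathcal U$ with $u_1,u_2\in W^{4,\infty}(Q)$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $A=(a_1,\dots,a_{n+1})^{\mathsf T}\in C^2(\cOm)^{n+1}$ and
\begin{equation}\label{det}
\det(\pd_1A,\dots,\pd_nA,\Delta A)\ne0\quad\text{on }\cOm.
\end{equation}
For every $M_2>0$ there is $C>0$ such that
\[
\|p-q\|_{H^1(\Om)}+\|\rho-\sigma\|_{L^2(\Om)}
\le C\sum_{\ell=1}^{n+1}\|u_\ell-R_\ell\|_{H^2(0,T;L^2(\omega))}
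\]
for all $(p,\rho)\in\mathcal U$ and
$(q,\sigma)\in\mathcal U^1\times\mathcal U^2$ with
$u_\ell\in W^{4,\infty}(Q)$ and $\|R_\ell\|_{W^{4,\infty}(Q)}\le M_2$,
$1\le\ell\le n+1$.
\end{theorem}

\begin{rmk}\label{R1}
Two assumptions of \cite{BCLY} are not needed here: the a priori bound on
$u_\ell$, and the assumption in Theorem \ref{T1} that one of the functions
$\dv(q\nabla a_\ell)$ has no zero. Two others have been made precise.

(a) In \cite{BCLY}, condition \eqref{beta} is written with $\theta_1$ in place
of $\theta_2$. The bound $p/\rho\ge\theta_1$ is not listed there, but it is
used when Lemma 2.1 of that paper is applied to the coefficient $p/\rho$. This
is our case $\theta_2=\theta_1$. The choice $\theta_2=\theta_1/M_1$ covers the
whole admissible set of \cite{BCLY}. If the constant in \eqref{beta} is not a
lower bound for $p/\rho$, even uniqueness can fail (Example \ref{E1}).

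(b) In \cite{BCLY}, the condition on $\omega$ is written as
$\pd\omega\supset\Gamma$ and explained as a neighborhood condition. If $\omega$
has Lipschitz boundary, this inclusion is equivalent to \eqref{omega}. Indeed,
$\Gamma$ is then open in $\pd\omega$ by invariance of domain, so $\pd\omega$
does not enter $\Om$ near a point of $\Gamma$. For arbitrary subdomains the
bare inclusion does not imply \eqref{stab} (Example \ref{E2}). We do not
require $\omega$ to be a neighborhood of $\overline\Gamma$.
\end{rmk}

\section{A Carleman estimate for the initial energy}\label{S2}

We take $x_0=0$. Let $(p,\rho)\in\mathcal U$ and $\kappa=\rho/p$, so that
$\kappa\le1/\theta_2$ and $|\nabla\kappa|\le M_0\kappa^2$. Decreasing $T$ only
strengthens the theorems, so we may take $\beta T$ as close to
$\Lambda\sqrt\beta$ as we like. Then \eqref{beta} gives a $\delta>0$,
independent of $(p,\rho)$, such that on $\overline Q$
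\begin{equation}\label{small}
r:=\beta t\sqrt\kappa\le|x|,\qquad
\xi:=\frac{\beta t|\nabla\kappa|}{\sqrt\kappa}\le\theta_0-\beta\kappa-\delta.
\end{equation}
Fix $\zeta\in C^\infty(\cOm)$ with $\pd_\nu\zeta=1$ on $\pd\Om$. For
$0<\ep\le1$ and $s\ge1$ define
\[
\psi(x)=\tfrac12|x|^2-\ep\zeta(x),\qquad
\va(x,t)=\psi(x)-\tfrac12\beta t^2,\qquad
\|v\|_s=\|e^{s\psi}v\|_{L^2(\Om)}.
\]
The letters $c,C_1,C$ denote positive constants which may change from line to
line. They do not depend on $s$, on $(p,\rho)\in\mathcal U$ or on the function
being estimated. The constant $C$ may depend on $\ep$, but $c$ and $C_1$ do
not.

We consider real functions $z$ such that
\begin{equation}\label{z}
z\in W^{2,\infty}(Q),\qquad z=0\text{ on }\pd\Om\times(0,T),\qquad
z(\cdot,0)\equiv0\ \text{ or }\ z_t(\cdot,0)\equiv0,
\end{equation}
and we set
\[
w=e^{s\va}z,\qquad E=w_t^2+|\nabla w|^2+s^2w^2,\qquad
D=\mathbf 1_\omega\,(w_t^2+s^2w^2).
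\]

\begin{lemma}\label{L1}
For every sufficiently small $\ep>0$ there are $C$ and $s_0$ such that, for
$s\ge s_0$ and $z$ as in \eqref{z},
\begin{equation}\label{carl}
\int_\Om E(x,0)\,dx\le C\int_Q|Lz|^2e^{2s\va}\,dxdt
+Cs^2\int_\Om E(x,T)\,dx+Cs^4\int_QD\,dxdt.
\end{equation}
\end{lemma}

\begin{proof}
{\bf First Step: the multiplier.}
Let $d(x)=\operatorname{dist}(x,K)$, with $d\equiv1$ if $K$ is empty. Then
$|\nabla d|\le1$ a.e.\ and $d=0$ on $\Om\setminus\omega$. The function
$2(1-\theta_0)\kappa+x\cdot\nabla\kappa$ is Lipschitz on $\cOm$, uniformly over
$\mathcal U$, and it is positive on $K$ by the definition of $\mathcal U$.
Hence
\begin{equation}\label{convex}
2(1-\theta_0)\kappa+x\cdot\nabla\kappa\ge-Cd\quad\text{on }\cOm.
\end{equation}
By \eqref{omega}, $d$ is positive on the compact set
$\{x\in\pd\Om;\ x\cdot\nu\ge\ep\}$. We can therefore fix
$\lambda=\lambda(\ep)>0$ with $x\cdot\nu\le\ep+\lambda d^2$ on $\pd\Om$. The
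multiplier is $Mw=Xw+mw$, where $X=\tau\pd_t+H\cdot\nabla$ and
\begin{equation}\label{mult}
\tau=\beta\kappa t-\frac\ep s,\qquad
H=x-(\ep+\lambda d^2)\nabla\zeta,\qquad
m=\frac{n-2+\theta_0}{2}+s^2d^2.
\end{equation}
These coefficients are Lipschitz, and $H\cdot\nu\le0$ on $\pd\Om$.

Put $V=|\nabla\psi|^2-\kappa\beta^2t^2$ and
$Sw=\kappa w_{tt}-\Delta w-s^2Vw$. Substituting $z=e^{-s\va}w$ in
$\kappa z_{tt}-\Delta z=(Lz+\nabla p\cdot\nabla z)/p$ gives
\[
Sw+2s(\beta\kappa t\,w_t+\nabla\psi\cdot\nabla w)+s(\beta\kappa+\Delta\psi)w
=\frac{e^{s\va}Lz+\nabla p\cdot(\nabla w-sw\nabla\psi)}{p}.
\]
The sum $Sw+2sMw$ equals the left-hand side plus
\[
-2\ep w_t-2s\lambda d^2\,\nabla\zeta\cdot\nabla w
+s(2m-\beta\kappa-\Delta\psi)w.
\]
Consequently
\begin{equation}\label{upper}
2\,Sw\,Mw\le\frac{(Sw+2sMw)^2}{4s}
\le\frac Cs|Lz|^2e^{2s\va}+C\Bigl(\frac1s+sd^2\Bigr)E+Cs^3D.
\end{equation}

{\bf Second Step: the identity.}
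Let $G=|\nabla w|^2-\kappa w_t^2-s^2Vw^2$ and $B=2\kappa w_tMw+\tau G$. Almost
everywhere in $Q$,
\begin{equation}\label{id}
2\,Sw\,Mw=\pd_tB+\dv\bigl(GH-2(Mw)\nabla w\bigr)+I,
\end{equation}
where
\begin{align*}
I={}&(2m-\tau_t-\dv H)G+2\sum_{i,j}(\pd_iH_j)\,\pd_iw\,\pd_jw
+2w_t\nabla\tau\cdot\nabla w\\
&+(X\kappa-2\kappa\tau_t)w_t^2+s^2(XV)w^2+2w\nabla m\cdot\nabla w.
\end{align*}
To see this, subtract $\pd_t(2\kappa w_tMw)-\dv(2(Mw)\nabla w)$ from
$2\,Sw\,Mw$. What remains is
\[
2\nabla w\cdot\nabla(Mw)-2\kappa w_t\,\pd_t(Mw)-2s^2Vw\,Mw.
\]
By the product rule this equals $XG+(\tau_t+\dv H)G+I$, which is
$\pd_t(\tau G)+\dv(GH)+I$.

{\bf Third Step: positivity.}
Let $I_0$ be the expression $I$ with $\ep$ and $d$ replaced by $0$. It
corresponds to $\tau=\beta\kappa t$, $H=x$, $2m=n-2+\theta_0$ and
$V=|x|^2-r^2$, so
\begin{align*}
I_0={}&(\theta_0-\beta\kappa)(|\nabla w|^2+\kappa w_t^2)
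+2\beta t\,w_t\nabla\kappa\cdot\nabla w
+\bigl(2(1-\theta_0)\kappa+x\cdot\nabla\kappa\bigr)w_t^2\\
&+s^2w^2\bigl\{(2-\theta_0+\beta\kappa)(|x|^2-r^2)+2|x|^2-2\beta\kappa r^2
-\beta^2t^2\,x\cdot\nabla\kappa\bigr\}.
\end{align*}
By \eqref{small},
\[
|2\beta t\,w_t\nabla\kappa\cdot\nabla w|\le\xi(|\nabla w|^2+\kappa w_t^2),
\qquad|\beta^2t^2\,x\cdot\nabla\kappa|\le r\xi|x|\le\xi|x|^2.
\]
Thus the first two terms of $I_0$ add up to at least
$\delta(|\nabla w|^2+\kappa w_t^2)$, and the expression in braces is at least
$(2-2\beta\kappa-\xi)|x|^2\ge2\delta|x|^2$. With \eqref{convex} and
$0\notin\cOm$ we get $I_0\ge(c-Cd)E$.

Restoring $\ep$ and $d$ changes $\tau,H,V$ and their first derivatives by at
most $C_1\ep+Cd$. Apart from this, the term $s^2d^2$ in $m$ contributes
\[
s^2\bigl(2d^2G+4d\,w\nabla d\cdot\nabla w\bigr)\ge s^2d^2E-Cs^2D
\]
to $I$; here we used $4d|w||\nabla w|\le d^2|\nabla w|^2+4\,\mathbf 1_\omega w^2$.
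Therefore
\[
I\ge(c-C_1\ep-Cd+s^2d^2)E-Cs^2D.
\]
Combine this with \eqref{upper}, \eqref{id} and $d\le s^{-1}+sd^2$. For large
$s$ the term $s^2d^2E$ absorbs $Csd^2E$, and we obtain
\begin{equation}\label{point}
\pd_tB+\dv\bigl(GH-2(Mw)\nabla w\bigr)+\Bigl(c-C_1\ep-\frac Cs\Bigr)E
\le\frac Cs|Lz|^2e^{2s\va}+Cs^3D.
\end{equation}

{\bf Fourth Step: the boundary terms.}
We integrate \eqref{point} over $Q$; the fluxes are Lipschitz, so the
divergence theorem applies. On the lateral boundary $w=w_t=0$ and
$\nabla w=(\pd_\nu w)\nu$, so the outward flux is
$-(H\cdot\nu)(\pd_\nu w)^2\ge0$ and may be dropped. At $t=T$ we use
$|B|\le CsE$. At $t=0$, since $\va_t=0$, \eqref{z} gives either $w=0$ and
$\nabla w=0$, or $w_t=0$. In both cases $w_tMw=\tau w_t^2$ with $\tau=-\ep/s$,
so
\[
-B=\frac\ep s\bigl(\kappa w_t^2+|\nabla w|^2-s^2Vw^2\bigr)
\ge\frac{c\,\ep}{s}E-C_1\ep\,sw^2\qquad\text{at }t=0.
\]
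The last term is controlled by
\[
s\int_\Om w(x,0)^2\,dx\le\int_Q\Bigl(\frac sTw^2+2s|ww_t|\Bigr)dxdt
\le\Bigl(1+\frac1T\Bigr)\int_QE\,dxdt.
\]
Altogether,
\[
\frac{c\,\ep}{s}\int_\Om E(\cdot,0)+\Bigl(c-C_1\ep-\frac Cs\Bigr)\int_QE
\le\frac Cs\int_Q|Lz|^2e^{2s\va}+Cs\int_\Om E(\cdot,T)+Cs^3\int_QD.
\]
If $C_1\ep<c$ and $s$ is large, the second term is nonnegative, and
\eqref{carl} follows.
\end{proof}

When the source has a majorant independent of time, the term at $t=T$ can be
absorbed as in \cite{HIY}.

\begin{lemma}\label{L2}
For every sufficiently small $\ep>0$ there are $C$ and $s_0$ with the following
property. If $z$ satisfies \eqref{z} and $|Lz(x,t)|\le\Phi(x)$ a.e.\ in $Q$,
with $\Phi\in L^2(\Om)$, then for $s\ge s_0$
\[
\|z_t(\cdot,0)\|_s^2+\|\nabla z(\cdot,0)\|_s^2+\|z(\cdot,0)\|_s^2
\le\frac{C}{\sqrt s}\|\Phi\|_s^2+Ce^{Cs}\|z\|^2_{H^1(0,T;L^2(\omega))}.
\]
\end{lemma}

\begin{proof}
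The density $E$ is comparable to $(z_t^2+|\nabla z|^2+s^2z^2)e^{2s\va}$,
uniformly in $s$. The first term on the right of \eqref{carl} is at most
$C\|\Phi\|_s^2\int_0^\infty e^{-s\beta t^2}dt\le Cs^{-1/2}\|\Phi\|_s^2$, and the
third is at most $Ce^{Cs}\|z\|^2_{H^1(0,T;L^2(\omega))}$. For the second, the
identity $\frac d{dt}\int_\Om(\rho z_t^2+p|\nabla z|^2)=2\int_\Om z_tLz$ and the
inequalities of Gronwall and Poincar\'e give
\[
\int_\Om(z_t^2+|\nabla z|^2+z^2)(x,T)\,dx
\le C\int_\Om\bigl((z_t^2+|\nabla z|^2)(x,0)+\Phi^2\bigr)dx.
\]
Since $\beta T^2>\Lambda^2$, the number
$\gamma=\beta T^2-2(\max\psi-\min\psi)$ is positive for small $\ep$. As
$2\va(\cdot,T)\le2\min\psi-\gamma$, we get
\[
s^2\int_\Om E(x,T)\,dx
\le Cs^4e^{-\gamma s}\Bigl(\int_\Om E(x,0)\,dx+\|\Phi\|_s^2\Bigr).
\]
Insert this in \eqref{carl} and take $s$ large.
\end{proof}

The last lemma is a standard first-order estimate; compare
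\cite[Lemma 2.3]{BCLY}.

\begin{lemma}\label{L3}
Let $b\in C^1(\cOm)^n$ and $b\cdot\nabla\psi>0$ on $\cOm$. There are $C$ and
$s_0$ such that $s\|F\|_s\le C\|(b\cdot\nabla)F\|_s$ for all $s\ge s_0$ and all
$F\in C^1(\cOm)^N$ vanishing on $\pd\Om$.
\end{lemma}

\begin{proof}
The integral of $\dv(|F|^2e^{2s\psi}b)$ over $\Om$ is zero. Hence
\[
\int_\Om(2s\,b\cdot\nabla\psi+\dv b)|F|^2e^{2s\psi}dx
\le2\|F\|_s\|(b\cdot\nabla)F\|_s,
\]
and the factor in parentheses is at least $s/C$ for large $s$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}

The linearization and the algebra at $t=0$ follow \cite{BCLY}. Constants may
now also depend on the data fixed in the theorems. Put
\[
f=p-q,\qquad g=\rho-\sigma,\qquad\Phi=|f|+|\nabla f|+|g|,\qquad
y_\ell=u_\ell-R_\ell.
\]
Then $f$ and $\nabla f$ vanish on $\pd\Om$, $y_\ell$ vanishes on
$\pd\Om\times(0,T)$, and $Ly_\ell=\dv(f\nabla R_\ell)-g\,\pd_t^2R_\ell$.
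Differentiating in $t$ gives
\begin{equation}\label{source}
|L\pd_t^ky_\ell|\le C\Phi\quad\text{a.e.\ in }Q,\qquad k=1,2.
\end{equation}
Since $W^{4,\infty}(Q)\subset C^3(\overline Q)$, the equation for $y_\ell$ and
its first time derivative hold at $t=0$. They show that
$y_\ell=\pd_ty_\ell=\pd_t^3y_\ell=0$ at $t=0$, and that
$v_\ell:=\pd_t^2y_\ell(\cdot,0)\in C^1(\cOm)$ satisfies
\begin{equation}\label{v}
\rho v_\ell=\nabla a_\ell\cdot\nabla f+f\Delta a_\ell-\frac g\sigma\mu_\ell,
\qquad\mu_\ell:=\dv(q\nabla a_\ell).
\end{equation}
In particular, both $\pd_ty_\ell$ and $\pd_t^2y_\ell$ satisfy \eqref{z}.

\subsection{Proof of Theorem \ref{T1}}

Let $b=\mu_2\nabla a_1-\mu_1\nabla a_2$. By \eqref{a12} we can fix $\ep$ so
small that Lemma \ref{L2} applies and $b\cdot\nabla\psi>0$ on $\cOm$.
Elimination of $g$ from \eqref{v} gives an equation with $C^1$ coefficients:
\[
b\cdot\nabla f+(\mu_2\Delta a_1-\mu_1\Delta a_2)f=\rho(\mu_2v_1-\mu_1v_2).
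\]
This equation and its gradient show that $F=(f,\nabla f)$ satisfies
\[
|(b\cdot\nabla)F|\le C|F|+C\sum_{\ell=1}^2(|v_\ell|+|\nabla v_\ell|).
\]
For large $s$, Lemma \ref{L3} therefore gives
$\|F\|_s\le C\sum_\ell(\|v_\ell\|_s+\|\nabla v_\ell\|_s)$. By \eqref{a12},
$\mu_1$ and $\mu_2$ have no common zero in $\cOm$, so \eqref{v} gives
$|g|\le C(|F|+|v_1|+|v_2|)$. Now \eqref{source} and Lemma \ref{L2} with
$z=\pd_t^2y_\ell$ yield
\[
\|\Phi\|_s^2\le C\sum_{\ell=1}^2\bigl(\|v_\ell\|_s^2+\|\nabla v_\ell\|_s^2\bigr)
\le\frac C{\sqrt s}\|\Phi\|_s^2
+Ce^{Cs}\sum_{\ell=1}^2\|y_\ell\|^2_{H^3(0,T;L^2(\omega))}.
\]
Fix $s$ so large that the first term on the right is absorbed. Then
$\|\cdot\|_s$ is equivalent to the norm of $L^2(\Om)$, and \eqref{stab}
follows. \qed

\subsection{Proof of Theorem \ref{T2}}

Write \eqref{v} as
\[
\rho v_\ell=\nabla a_\ell\cdot\Bigl(\nabla f-\frac g\sigma\nabla q\Bigr)
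+\Bigl(f-\frac g\sigma q\Bigr)\Delta a_\ell,\qquad1\le\ell\le n+1.
\]
By \eqref{det}, both expressions in parentheses are bounded in modulus by
$C\sum_\ell|v_\ell|$. The second then controls $g$ and the first controls
$\nabla f$, so $\Phi\le C|f|+C\sum_\ell|v_\ell|$. Fix $\ep$ so small that Lemma
\ref{L2} applies and $x\cdot\nabla\psi>0$ on $\cOm$. Lemma \ref{L3} with $b=x$
gives $\|f\|_s\le Cs^{-1}\|\Phi\|_s$. For large $s$, \eqref{source} and Lemma
\ref{L2} with $z=\pd_ty_\ell$ therefore yield
\[
\|\Phi\|_s^2\le C\sum_{\ell=1}^{n+1}\|v_\ell\|_s^2
\le\frac C{\sqrt s}\|\Phi\|_s^2
+Ce^{Cs}\sum_{\ell=1}^{n+1}\|y_\ell\|^2_{H^2(0,T;L^2(\omega))}.
\]
The constants depend on $(q,\sigma)$ only through $\theta_1,M_1,M_2$. Fixing a
large $s$ finishes the proof. \qed

\section{Two examples on the hypotheses}\label{S4}

We justify the two claims of failure in Remark \ref{R1}. Let $\Om$ be the unit
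disc in $\R^2$, $x_0=(-2,0)$ and $\theta_0=1/2$. For a constant $k>0$, a
function $g\in C_c^\infty(\Om)$ and a small $\alpha>0$, take
\begin{gather*}
p=q=\sigma=\eta_0=k,\qquad\eta_1=0,\qquad M_1=2k,\qquad\rho=k(1+\alpha g),\\
a_1=h_1=x_1,\qquad a_2=x_1^2,\qquad h_2=x_1^2+t^2.
\end{gather*}
Then \eqref{a12} holds, $\dv(q\nabla a_2)=2k$, $u_1=R_1=x_1$ and
$R_2=x_1^2+t^2$. The difference $y=u_2-R_2$ has zero initial and boundary data
and solves
\[
(1+\alpha g)y_{tt}-\Delta y=-2\alpha g.
\]
It does not depend on $k$, and it is smooth on $\overline Q$ because $g$ has
compact support.

\begin{exa}\label{E1}
Let $\theta_1=k$, $\omega=\{1/2<|x|<1\}$ and $T=1/4$. Let $g\ge0$ be nonzero and
supported in $\{|x|<1/4\}$. The speed of propagation is at most $1$, so $y=0$
in $\omega\times(0,T)$, although $\rho\ne\sigma$. On the other hand, the set of
quotients $p/\rho$ with $(p,\rho)\in\mathcal U^1\times\mathcal U^2$ does not
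depend on $k$, so $M_0$ can be chosen independently of $k$. For large $k$, the
number $\beta=\sqrt k$ therefore satisfies \eqref{beta} with $\theta_1$ in
place of $\theta_2$.
\end{exa}

\begin{exa}\label{E2}
Let $k=1$, $\theta_1=\theta_2=1/2$, and let $T$ be arbitrary. As $\alpha\to0$,
$y\to0$ in $W^{4,\infty}(Q)$, and $-y_{tt}/(2\alpha)$ converges in the energy
norm to the solution $z$ of $z_{tt}=\Delta z$ with initial data $(g,0)$ and
zero boundary values. Thus \eqref{stab} would imply
$\|g\|_{L^2(\Om)}\le C\|z\|_{H^1(0,T;L^2(\omega))}$, by density for all
$g\in H_0^1(\Om)$. For a normalized Dirichlet eigenfunction,
$-\Delta g=\lambda^2g$, this gives
\begin{equation}\label{eig}
1\le C\lambda\|g\|_{L^2(\omega)}.
\end{equation}
We use the classical whispering gallery modes of the disc (see \cite{NG}). They
are normalized Dirichlet eigenfunctions with $\lambda\to\infty$, and their
$L^2$ norm on any smaller concentric disc decays faster than every power of
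$\lambda$. For $j\ge2$ let $B_j=\{|x|<1-1/j\}$, and choose such a mode $g_j$
with $\lambda_j\|g_j\|_{L^2(B_j)}\le1/j$. Put
$\delta_j=(j\lambda_j\|g_j\|_{L^\infty})^{-2}$.

Consider the spiral $|x|=1-1/\vartheta$, where $\vartheta\ge2$ is the polar
angle. For $i\ge2$, cover its arc $i\le\vartheta\le i+1$ by a connected open
set $\omega_i\subset B_{i+2}$ of area at most
$2^{-i}\min_{j\le i+2}\delta_j$. Then $\omega=\bigcup_i\omega_i$ is a subdomain
with $\pd\omega\supset\pd\Om$, and $\omega\setminus B_j$ has area at most
$\delta_j$. Hence $\lambda_j\|g_j\|_{L^2(\omega)}\le2/j$, which contradicts
\eqref{eig}.
\end{exa}

\section{Conclusions}\label{S5}

Both stability theorems of \cite{BCLY} follow from the identity \eqref{id} with
the multiplier \eqref{mult}, the ordinary energy inequality, and one
integration by parts for a first-order operator. The identity replaces the
two-parameter Carleman estimate, its localization to $\omega$, the reflection,
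the cut-off and the weighted energy estimates. In each theorem it is applied to
only one time derivative of the difference of the solutions.

\end{document}
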